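# Exact Asymptotics and Separation of Globally and Locally Minimal Spanning Tree Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kansal and Torquato found, in simulations at one group size, that edge density and tortuosity distinguish the generalized minimal spanning tree (GMST) from the generalized invasive spanning tree (GIST). We determine the weight of the GMST exactly to leading order. On an $n\times n$ lattice with $L\times L$ groups and any bounded continuous weight law, it is asymptotic to $Sn^2/(6L)$, where $S$ is the Steiner length of a unit square in the first-passage norm. The proof rests on a sharp geometric inequality: in any norm with the symmetries of the square, a network meeting $k$ grid cells has length at least $(k-4)S/6$. We also prove that the GMST has edge density of order $1/L$ and bounded mean tortuosity up to the group scale. For the GIST, however it is pruned, both statistics are larger by a power of the scale.

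## 1 Introduction

The aim of this work is to establish how far a globally optimized network differs from one grown by a local rule, and whether a single image reveals the difference.

Kansal and Torquato [1] posed this question for trees that must reach every group of nodes in a randomly weighted lattice. They compared the GMST of Dror et al. [2], which has least total weight, with the GIST, which grows by invasion percolation. For $8\times8$ groups, with the GMST approximated by a heuristic, they observed that edge density and tortuosity fall as the GIST is pruned and converted toward the GMST. How these quantities depend on the group size was left open.

The local structure is part of the ordinary minimal spanning tree (MST), about which much is known. Aizenman, Burchard, Newman and Wilson [3, 4] proved that its paths have dimension greater than one. Garban, Pete and Schramm [5] constructed its scaling limit on the triangular lattice, and simulations put the dimension near 1.22 [6].

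The global structure is harder to analyze, since no greedy rule produces it. Even the underlying deterministic problem, to meet $k$ unit grid cells with a shortest network, appears to have been unsolved. Bhattacharya et al. [7] proved the Euclidean lower bound $(k-4)/4$ for trees with one vertex per cell. Gerard et al. [8] solved the problem for unbranched curves. For the related problem of joining lattice points, Brazil et al. [10] proved the checkerboard conjecture of Chung, Gardner and Graham [9].

We find the sharp constant for every norm with the symmetries of the square. In the Euclidean case it raises $1/4$ to $(1+\sqrt3)/6\approx0.455$. The generality is needed because random weights produce a norm whose shape is unknown. From this inequality we obtain the asymptotic weight of the GMST. We then show that the differences observed in [1] grow as powers of the scale.

Section 2 defines the models. Section 3 proves the geometric inequality and the results on weight and density. Section 4 treats tortuosity and compares the two kinds of tree. Section 5 lists what remains open.

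## 2 Models and algorithms

The edges of $\mathbb Z^2$ carry independent weights with a common continuous law of bounded support, scaled to lie in $[0,1]$. The box $\Lambda=\{0,\dots,n-1\}^2$, with $n=mL$ and $m\ge4$, is divided into $m^2$ square groups of side $L$. A tree in $\Lambda$ is *spanning* if it meets every group. The GMST $T^*$ is the exact minimizer of total weight among spanning trees, and $W$ is its weight.

**Invasion protocol:**

1. Start from the lightest edge of $\Lambda$.
2. Add the lightest edge leading from the tree to a new vertex.
3. Repeat until every group is met.

The result is the GIST. This is Prim's algorithm stopped early, so the GIST is a subtree of the MST of $\Lambda$. We call any spanning subtree of the MST a *local tree*. The GIST and all its prunings, including the backbone of [1], are local trees.

A tree $T$ with $|T|$ edges has edge density $\rho(T)=|T|/(2n(n-1))$. As in [1], its tortuosity $\tau_T(\ell)$ is the average of $\ell/|x-y|$ over ordered pairs of vertices at tree distance $\ell$.

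Positive constants $c,C$ may depend on the weight law, but not on $L$, $m$ or $\ell$. We write $B(x,R)$ for the square of center $x$ and side $2R$, and $a_\pm=\max(\pm a,0)$.

Two standard facts are needed. First, let $\pi(x,y)$ be the least weight of a lattice path from $x$ to $y$. There is a norm $\mu$, with the symmetries of the square, such that $\pi(0,\lfloor Lz\rfloor)/L\to\mu(z)$ in $L^1$ for every $z$ [11]. Since $\pi$ is Lipschitz,

$$\max_{x,y\in B(0,3L)}\frac{|\pi(x,y)-\mu(y-x)|}{L}\to0\quad\text{in probability}.\tag{1}$$

Second, there is $c_0>0$ with the following property. Call a connected subgraph *light* if its mean edge weight is below $c_0$. Then

$$\mathbb P(\text{a given vertex lies in a light subgraph with at least } r \text{ edges})\le e^{-r}.\tag{2}$$

Indeed, at most $C^j$ connected subgraphs with $j$ edges contain the vertex. The law has no atom at zero, so Chernoff's bound beats this count when $c_0$ is small.

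## 3 Results and Standard Characterizations

A *network* is a connected finite union of segments. A *cell* is a closed square $[i,i+1]\times[j,j+1]$ with integer $i,j$. For a norm $\mu$ with the symmetries of the square, put

$$S=\min_{0\le y\le1}\{2\mu(1,y)+(1-y)\mu(1,0)\}.\tag{3}$$

**Theorem 1.** *Every network meeting $k$ cells has $\mu$-length at least $(k-4)S/6$. The constant is sharp: an $m\times m$ array of cells can be met with length $Sm^2/6+O(m)$.*

A network joining $p$ points of $\mathbb Z^2$ meets $4p$ cells after dilation by two, so its length is at least $(p-1)S/3$. In the Euclidean case $S=1+\sqrt3$, and this is the lower bound of the checkerboard theorem [10]. In any of our norms, $S$ is the Steiner length of the corners of a unit square: the bound for $p=4$ is attained with junctions at $(1/2,y/2)$ and $(1/2,1-y/2)$.

**Theorem 2.** *Let $S$ be given by (3) for the first-passage norm.*

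*(a) As $L,m\to\infty$, at any relative rate,*
$$\frac{L\,W}{n^2}\longrightarrow\frac S6\quad\text{in }L^1.$$

*(b) For all $L$ and $m\ge4$, we have $\rho(T^*)\ge3/(16L)$ and $\mathbb E\rho(T^*)\le C/L$.*

*(c) Add $h>0$ to every weight, and let $S(h)$ be the resulting constant. The function $S(h)$ is concave. Wherever it is differentiable, hence for all but countably many $h$, we have $L\rho(T^*)\to S'(h)/12$ in probability as $L,m\to\infty$.*

We prove Theorem 1 first. The lower bound is reduced to a one-parameter family of norms, for which shortest networks have a rigid form. Counting cells row by row then shows that a counterexample would persist as the parameter decreases to zero, where none exists.

**Sharpness.** Join $(0,0)$, $(2,0)$ and $(1,1)$ to $(1,y)$, with $y$ optimal in (3). This tree has length $S$. Its translates by multiples of $(2,0)$ form a chain meeting three full rows of cells, at cost $S$ per six cells. Place a chain in every third row and link the chains by one vertical segment.

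**Reduction to dodecagonal norms.** For $0\le\varepsilon\le1/2$ let

$$F_0=(2+2\varepsilon,0),\qquad F_1=(2-\varepsilon,1+\varepsilon),\qquad F_2=(1+\varepsilon,2-\varepsilon).$$

Let $F_{j+3}$ be $F_j$ rotated by $90^\circ$, with indices modulo 12. Then $F_j+F_{j+4}+F_{j+8}=0$. Define $N_\varepsilon(z)=\max_jF_j\cdot z$.

Normalize $\mu(1,0)=1$, so that $2\le S\le3$. For $x\ge y\ge0$, symmetry and (3) give

$$\mu(x,y)\ge\max\{x,\ (S-1)x/2+y/2\}.$$

With $1+\varepsilon=3/S$, this says $(6/S)\mu\ge N_\varepsilon$. Fix $k>4$ cells, and let $f(\varepsilon)$ be the least $N_\varepsilon$-length of a network meeting them. It suffices to prove

$$f(\varepsilon)\ge k-4\qquad(0\le\varepsilon\le1/2).\tag{4}$$

**The form of a shortest network.** Take $0<\varepsilon<1/2$ and set

$$t=\frac{3\varepsilon}{1+\varepsilon}\in(0,1),\qquad \lambda=\frac t2>\varepsilon.$$

An edge is *steep* if $|\Delta x|\le t|\Delta y|$, and *slanted* if $t|\Delta x|\le|\Delta y|\le|\Delta x|$. For a tree made of such edges put

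$$X=\sum_{\rm slanted}|\Delta x|,\qquad Y=\sum_{\rm slanted}|\Delta y|+2\sum_{\rm steep}|\Delta y|,\qquad M_s=(2-s)X+(1+s)Y.$$

Its $N_\varepsilon$-length is $M_\varepsilon$.

A *peak* is a vertex with three edges: a steep one going up, and slanted ones going down-left and down-right. A *valley* is an upside-down peak. A tree of steep and slanted edges is *upright* if each vertex is one of the following:

- a peak or a valley;
- a bend joining an upward and a downward steep edge;
- a bend on a horizontal grid line, joining a leftward and a rightward slanted edge;
- a leaf in $\mathbb Z^2$, or the leaf of a steep edge on a horizontal grid line.

For an upright tree, $X$ and $Y$ are integers. To see this, write each as a signed sum of vertex coordinates. All coefficients cancel except those of coordinates that the list forces to be integers.

**Lemma 1.** *Some $N_\varepsilon$-shortest network meeting the given cells is a tree with the following property. When it is cut at the points of $\mathbb Z^2$, each part is upright, possibly after exchanging the coordinates.*

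*Proof.* We use the familiar balance of forces in Steiner trees [12, 13], after a smoothing that preserves the cones above.

Interpolate the $F_j$ linearly to a function on $\mathbb R/12\mathbb Z$. Convolve it with an even probability density that is positive exactly on $(-1/2,1/2)$, and call the result $F(\theta)$. On $[j-1/2,j+1/2]$, its tangent turns strictly from $F_j-F_{j-1}$ to $F_{j+1}-F_j$. Thus $F$ traces the dual unit circle of a differentiable, strictly convex norm $\nu$ with the symmetries of the square. Moreover,

$$F(\theta)+F(\theta+4)+F(\theta+8)=0.$$

Label a directed edge $z$ by the $\theta$ for which $\nabla\nu(z)=F(\theta)$. If $|\theta-j|\le1/2$, then $N_\varepsilon(z)=F_j\cdot z$. In that case $z$ is steep for $j=3,9$ and slanted for the other odd $j$.

A $\nu$-shortest network exists by compactness and is a tree. Two edges leaving a vertex, with labels $\theta,\theta'$, satisfy $\nu^*(F(\theta)+F(\theta'))\le1$, where $\nu^*$ is the dual norm. Otherwise, merging their initial portions would shorten the tree.

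In a strictly convex plane, distance from a point of the unit circle increases strictly along either arc to its antipode [14]. So the left side decreases strictly with the cyclic distance between $\theta$ and $\theta'$, and it equals 1 at distance 4. Labels at a vertex are therefore at least 4 apart. Degrees are at most three, and the labels at a vertex of degree three are $\theta,\theta+4,\theta+8$.

Now consider a leaf or bend outside $\mathbb Z^2$. The sum of its vectors $F(\theta)$ is nonzero. The vertex must therefore lie on a grid line, with that sum perpendicular to the line, since otherwise a small move would shorten the tree and lose no cell.

- On a horizontal line, a leaf has $\theta=\pm3$, and a bend has $\theta'=6-\theta$.
- On a vertical line, a leaf has $\theta\in\{0,6\}$, and a bend has $\theta'=-\theta$.

Reversing an edge adds 6 to its label. It follows that the distance from $\theta$ to $2\mathbb Z$ is constant on each part. Exchanging the coordinates sends $\theta$ to $3-\theta$, so we may assume this distance is at least $1/2$. Then every edge is steep or slanted, and leaves of the second kind do not occur. The separation by 4 makes bends on horizontal lines slanted and bends on vertical lines steep. Hence the part is upright.

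As the density concentrates at zero, $\nu\to N_\varepsilon$, and the $N_\varepsilon$-lengths of these trees tend to $f(\varepsilon)$. They lie in the discrete set $(2-\varepsilon)\mathbb Z_{\ge0}+(1+\varepsilon)\mathbb Z_{\ge0}$, so they eventually equal $f(\varepsilon)$. ∎

**An inequality in one row.** A *strip tree* is a tree drawn in $0\le y\le1$ with steep and slanted edges. Its leaves are distinct points on the boundary lines. Its other vertices are interior peaks, valleys, or bends between an upward and a downward steep edge. The drawing may cross itself, but the leaves must be in *planar order*: the endpoints of two disjoint paths of the tree never interlace along the boundary.

A *stem* is a maximal path of steep edges. Allow each stem ending at a leaf to be redrawn as any monotone steep path from its other end to the same boundary line. Let $\omega$ be the larger of $t$ and the greatest horizontal width of the tree obtainable in this way.

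Let $\phi_i(x)$ be the length of $[i,i+1]\cap[x-1,x+1]$, so that $\sum_i\phi_i(x)=2$. Put $u^+=\sum_i\max_x\phi_i(x)$, with $x$ running over the abscissas of the top leaves. Define $u^-$ likewise for the bottom leaves.

**Lemma 2.** *Every strip tree satisfies $\omega+u^++u^--2\le M_\lambda$.*

*Proof.* For a single stem both sides equal $2+t$. We argue by induction on the number of stems joining two interior vertices.

*Step 1: cutting a stem.* Suppose a stem of the tree $P$ runs from a peak $(a,y)$ up to a valley $(a',y')$, so that $|a-a'|\le t(y'-y)$. Removing it leaves a part $P^-$ containing the peak and a part $P^+$ containing the valley.

Ascend from the valley using steep edges and rightward slanted edges. This reaches a top leaf with abscissa at least $a'-t(1-y')$. Using leftward edges gives one with abscissa at most $a'+t(1-y')$. Hence the interval $I$ spanned by the top leaves of $P^+$ contains a point $b$ with $|b-a'|\le t(1-y')$, and so $|b-a|\le t(1-y)$. Since $P^-$ has a bottom leaf, planar order keeps its top leaves out of $I$.

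Adding to $P^-$ a stem from the peak to $(b,1)$ therefore gives a strip tree $P_1$. Construct $P_2$ from $P^+$ symmetrically. Then

$$M_\lambda(P_1)+M_\lambda(P_2)=M_\lambda(P)+2+t.\tag{5}$$

Fix $i$, and let $v_\pm$ be the maximum of $\phi_i$ over the top leaves of $P^\pm$, or zero if there are none. A top leaf of $P^+$ lies between $b$ and any top leaf of $P^-$. Since $\phi_i$ is unimodal, $v_+\ge\min(v_-,\phi_i(b))$. Therefore

$$\max(v_-,v_+)\le\max(v_-,\phi_i(b))+v_+-\phi_i(b).$$

Summing over $i$, and doing the same at the bottom, gives

$$u^\pm(P)\le u^\pm(P_1)+u^\pm(P_2)-2.\tag{6}$$

We also have

$$\omega(P)\le\omega(P_1)+\omega(P_2)-t.\tag{7}$$

To see this, take a leftmost and a rightmost point of a redrawing of $P$. If both lie in the union of $P^-$ and the removed stem, the width is at most $\omega(P_1)$, while $\omega(P_2)\ge t$. The same applies to $P^+$. Otherwise we may assume that the left point is in $P^-$ and the right one in $P^+$. Redraw the new stems of $P_1$ and $P_2$ to end at abscissas $a+t(1-y)$ and $a'-ty'$. The first exceeds the second by at least $t$, which gives (7).

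By (5)–(7), the lemma for $P$ follows from the lemma for $P_1$ and $P_2$.

*Step 2: a single zigzag.* In the remaining case, the slanted edges form a path $z_1,\dots,z_r$ from left to right, and each interior $z_i$ has a stem ending at a leaf. Let $x_i$ be the abscissa of the leaf belonging to $z_i$, the two ends being their own leaves. After a reflection, odd leaves are at the bottom and even leaves at the top.

Let $e_i$ be the height of the stem at $z_i$, with $e_1=e_r=0$. The edge $z_iz_{i+1}$ has horizontal extent $\xi_i$ and vertical extent $\eta_i=1-e_i-e_{i+1}$, where $t\xi_i\le\eta_i\le\xi_i$. Thus

$$X=x_r-x_1,\qquad Y=r-1,\qquad d_i:=x_{i+1}-x_i\ \ge\ \delta_i:=\xi_i-t(1-\eta_i).$$

If $r=2$, then $\omega=X\ge1=Y$ and the lemma holds. Assume $r\ge3$. We have $x_3\ge x_1$, because $te_3\le\eta_1\le\xi_1$. Planar order then gives $x_{i+2}>x_i$ for all $i$.

Put $G_i=\sum_j(\phi_j(x_{i+2})-\phi_j(x_i))_+$ for $1\le i\le r-2$. Translate by an integer so that $0\le x_i<1$. Direct evaluation shows that $G_i$ equals $x_{i+2}-x_i$ if $x_{i+2}\le2$, equals $\max(2-x_i,\,x_{i+2}-1)$ if $2\le x_{i+2}\le3$, and equals 2 otherwise. In all cases

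$$G_i=\max_{j\in\mathbb Z}\{\min(x_{i+2},j+2)-\max(x_i,j)\}\le\min(2,\ d_i+d_{i+1}).\tag{8}$$

With $D=\sum_i(2-G_i)$, we obtain $u^++u^-\le4+\sum_iG_i=2Y+2-D$.

Along the zigzag, both $x+ty$ and $x-ty$ increase. So redrawn stems extend at most $(\delta_1)_-$ to the left of $z_1$, and at most $(\delta_{r-1})_-$ to the right of $z_r$. Let $o$ be the sum of these two numbers if $r\ge4$, and their maximum if $r=3$.

We have $X+o\ge t$. For even $r$ this follows from $X\ge1$. For odd $r$ it follows from $X-\delta_1\ge\eta_1+t(1-\eta_1)$. A single stem has width at most $t$, so $\omega\le X+o$ in every case. Since $M_\lambda=X+2Y-(1-\lambda)(Y-X)$, it remains to show

$$D-o\ge(1-\lambda)(Y-X).\tag{9}$$

From $e_3=\eta_1-\eta_2$ we get $x_3-x_1\le\xi_1+\xi_2+te_3\le\xi_1+\eta_1/t$. Hence

$$\lambda(2-G_1)\ge t-t\xi_1/2-\eta_1/2\ge t-\xi_1\ge-\delta_1.$$

The same holds at the right end, so $o\le\lambda D$. Thus (9) holds whenever $D\ge Y-X$. For odd $r$ this is immediate from (8):

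$$D\ge\sum_{i\ \rm odd}(2-G_i)\ge(r-1)-(x_r-x_1).$$

*Step 3: even $r$.* For even $i\le r-2$ let $H_i=G_{i-1}+G_i-2-d_i$. Then

$$D=Y-X-1+\sum_{i\ \rm odd}d_i-\sum_{i\ \rm even}H_i,\tag{10}$$

and

$$H_i\le d_{i-1},\qquad H_i\le d_{i+1},\qquad H_i\le(d_{i-1}+d_{i+1}-1)_+.\tag{11}$$

The first two bounds follow from (8). For the third, let $j,j'$ attain the maxima in (8) for $G_{i-1},G_i$. If $j'\le j$, then

$$G_{i-1}+G_i\le(x_{i+1}-j)+(j'+2-x_i)\le2+d_i.$$

If $j'\ge j+1$, then

$$G_{i-1}+G_i\le(j+2-x_{i-1})+(x_{i+2}-j')\le1+d_{i-1}+d_i+d_{i+1}.$$

Suppose some $H_i$ is positive. Apply the third bound in (11) to it, the first bound to earlier terms, and the second to later terms. This gives $\sum H_i\le\sum_{\rm odd}d_i-1$. By (10), $D\ge Y-X$, and we are done.

Suppose instead that all $H_i\le0$. Let $X_1$ and $X_2$ be the sums of $\xi_i$ over odd and even $i$. The zigzag rises by 1 in total, so $\sum_{\rm odd}\eta_i=1+\sum_{\rm even}\eta_i$. Hence $X_1-1\ge tX_2$, which implies $X_1-1\ge\lambda(X-1)$. Consequently

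$$\sum_{i\ \rm odd}\delta_i\ge X_1-\lambda(Y-1)\ge1-\lambda(Y-X).\tag{12}$$

We claim that $-\sum H_i\ge(d_1)_-+(d_{r-1})_-$. For $r\ge6$, apply (11) to $H_2$ and $H_{r-2}$. For $r=4$, (12) gives $d_1+d_3\ge1-t>0$, so at most one of the two is negative, and (11) again suffices.

Substitute the claim in (10), and use $(d_i)_+\ge\delta_i+(\delta_i)_-$ at the two ends. This gives

$$D-o\ge Y-X-1+\sum_{i\ \rm odd}\delta_i.$$

Now (12) yields (9). ∎

**Completion of the proof of Theorem 1.** Take the tree of Lemma 1. Cut each part, in its own coordinates, along the horizontal grid lines. The pieces are strip trees.

We assign masses to cells. A point with abscissa $x$ on a cutting line gives mass $\phi_i(x)$ to each of the two cells of column $i$ that border the line. Its total mass is 4. At a point of $\mathbb Z^2$, both choices of coordinates give mass 1 to the four surrounding cells.

A piece with horizontal range $[a,b]$ gives the $i$th cell of its own row the length of $[i,i+1]\cap[a-1,b+1]$. It gives the cells of the two adjacent rows the maxima that define $u^\pm$. These masses dominate those of each of its leaves, and equal 1 on every cell the piece meets. By Lemma 2 their total is

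$$b-a+2+u^++u^-\le M_\lambda+4.$$

Rebuild the tree one piece at a time, attaching each new piece at a single point. The mass 4 of that point is already present. So the sum of the cellwise maxima grows by at most the $M_\lambda$ of the new piece. With $X$ and $Y$ summed over all parts, we conclude that

$$f(\varepsilon)=(2-\varepsilon)X+(1+\varepsilon)Y,\qquad k-4\le f(\varepsilon)+(\lambda-\varepsilon)(Y-X).\tag{13}$$

The function $f$ is continuous on $[0,1/2]$. The nonnegative integers $X,Y$ depend on $\varepsilon$ but are bounded by $\max f$. The graph of $f$ therefore lies on finitely many lines. So $f$ is piecewise linear, with $f'=Y-X$ at all but finitely many points.

Since $\lambda>\varepsilon$, (13) shows that this slope is positive wherever $f<k-4$. If $f(\varepsilon_0)<k-4$ for some $\varepsilon_0$, it follows that $f(0)\le f(\varepsilon_0)<k-4$. But letting $\varepsilon\to0$ in (13) gives $f(0)\ge k-4$. This contradiction proves (4). ∎

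**Proof of Theorem 2.** Identify each group with the closed square of side $L$ formed by the unit squares centered at its vertices. These squares are cells, up to scaling and translation. A comb with one horizontal line per row of groups shows that

$$W\le2m^2L.\tag{14}$$

(a) For the upper bound, dilate the sharpness construction by $L$. It has $O(m^2)$ segments of finitely many shapes, and every cell has a corner among their endpoints. Replace each segment by a least-weight path between lattice points nearest its ends, and add the four edges around each such corner. Then discard everything outside $\Lambda$ and add the boundary of $\Lambda$. The result is connected and meets every group. Hence

$$\mathbb EW\le(S/6+o(1))m^2L+O(m^2+mL).$$

For the lower bound, mark one vertex of $T^*$ in each group, and mark all branch points. By minimality, each leaf is the only vertex of $T^*$ in its group. So all leaves are marked, and the marks divide $T^*$ into fewer than $2m^2$ paths. Cut each path again whenever it has moved sup-distance $L$ from the previous cut. Every resulting path stays in the $3\times3$ block of cells around its starting cell. Fewer than $2m^2$ of them have displacement below $L$.

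Fix $0<\delta<\mu(1,0)/2$. Call a cell good if $\pi(x,y)\ge\mu(y-x)-\delta L$ throughout its block. By (1), the number $b$ of bad cells has mean $o(m^2)$. A path of displacement $L$ starting in a good cell weighs at least $\mu(1,0)L/2$. By (14), at most $Cm^2$ paths start in good cells.

Replace every path by its chord. In each cell of the array lying in the block of a bad cell, erase the chords and add the cell's boundary. The network stays connected and meets all $m^2$ cells. Theorem 1 gives

$$(m^2-4)LS/6\le W+C\delta m^2L+CLb.$$

As $\delta$ is arbitrary, $\mathbb E\,(W/(m^2L)-S/6)_-\to0$. Together with the upper bound, this proves (a).

(b) For the norm $|x|+|y|$ we have $S=3$. So every spanning tree has at least $(m^2-4)L/2$ edges, which gives the lower bound. By (2) and (14), applied from the $L^2$ vertices of one group, $\mathbb P(|T^*|\ge r)\le L^2e^{-r}$ for $r>2m^2L/c_0$. Hence $\mathbb E|T^*|\le Cm^2L$.

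(c) We use the shift argument of Hammersley and Welsh [15]. The optimal weight $W(h)$ is a minimum of affine functions of $h$. It is therefore concave, and by (a) so is $S(h)$. For $0<\delta<h$,

$$\frac{W(h+\delta)-W(h)}{\delta}\le|T^*(h)|\le\frac{W(h)-W(h-\delta)}{\delta}.$$

Divide by $m^2L$, apply (a), and let $\delta\to0$. ∎

## 4 Analysis and Discussion

We now compare the GMST with all local trees at once, using the statistics that can be read from an image.

**Theorem 3.** *There is $\alpha>0$, independent of the weight law, such that the following hold for all $m\ge4$ and $1\le\ell\le L$.*

*(a) $\mathbb E\,\tau_{T^*}(\ell)\le C$.*

*(b) With probability at least $1-C/\ell$, every local tree has $\tau_T(\ell)\ge c\ell^\alpha$.*

*(c) With probability at least $1-C/L$, every local tree has $\rho(T)\ge cL^{\alpha-1}$ and weight at least $cL^\alpha W$.*

These trees can be sparse, and they depend on the weights. We must therefore show that they cannot concentrate on atypical vertices. The next lemma does this by a lattice-animal estimate of the kind in [16].

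**Lemma 3.** *Suppose each vertex is bad with probability at most $p\le1$, according to the weights within distance $C\ell$ of it. Let $Z$ be the largest fraction of bad vertices in a spanning tree. Then $\mathbb EZ\le C\ell^2p^{1/3}$.*

*Proof.* Joining a spanning tree to the origin at most doubles its size. So it suffices to treat connected sets containing the origin. Splitting $\mathbb Z^2$ into $O(\ell^2)$ residue classes, we may assume that vertices are bad independently.

Tile the lattice by squares of side $R=\lceil p^{-1/2}\rceil$. A connected set of $v$ vertices meets a connected family of $j\le C(1+v/R)$ tiles. There are at most $C^j$ such families containing the origin. For each, the number $b$ of bad vertices satisfies $\mathbb Ee^b\le e^{Cj}$. A union bound shows that $V=\sup b/j$, taken over all families, has bounded mean.

For $v\ge p^{-1/3}$, the bad fraction is at most $CVp^{1/3}$. For smaller $v$ it is zero unless a bad vertex lies within $p^{-1/3}$ of the origin. That event has probability at most $Cp^{1/3}$. ∎

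We also need the roughness of MST paths [4] with a strong tail bound. The proof is the straight-run argument of Aizenman and Burchard [3].

**Lemma 4.** *There is a universal $\beta\in(0,1)$ with the following property. For $1\le r\le L$ and each vertex $x$, there is an event $E(x,r)$ of probability at most $Cr^{-40}$, determined by the weights in $B(x,6r)$. Outside this event, every MST path from $x$, stopped at distance $r$ from $x$, has length at least $cr^{1+\beta}$.*

*Proof.* Call an edge open if its weight is below the median. Say that $B(u,4R)$ is *blocked* if $B(u,R)$ is surrounded both by an open circuit in $B(u,4R)\setminus B(u,2R)$ and by a closed dual circuit in $B(u,2R)\setminus B(u,R)$. By the Russo–Seymour–Welsh theorem [17], this has probability at least a universal $c_1>0$ for large $R$.

If $8R<n-1$, an MST path with both ends outside a blocked box cannot enter $B(u,R)$. Suppose it did. Some component of the part of the open circuit lying in $\Lambda$ separates the point visited from the connected set $\Lambda\setminus B(u,4R)$. The path meets this component before and after the visit, and uses a closed edge in between. But vertices joined by an open path in $\Lambda$ are joined by open edges in the MST.

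Fix a large integer $K$ and put $R_j=\lceil10\sqrt K\rceil K^{j-1}$. For each pair of points of $K^{j-1}\mathbb Z^2$ at distance at least $K^j/2$, fix $c\sqrt K$ disjoint boxes $B(u,4R_j)$. Their centers are lattice points within distance 1 of the middle third of the segment joining the pair.

Call scale $j$ *obstructed* at a vertex $z$ if every such pair within distance $3K^j$ of $z$ has a blocked box disjoint from $B(z,5K^{j-1})$. This event depends only on $B(z,5K^j)\setminus B(z,5K^{j-1})$. So for fixed $z$ the scales are independent. Each fails to be obstructed with probability at most $q=CK^4e^{-c\sqrt K}$.

A *$j$-run* is a portion of an MST path, viewed as a curve, that ends on first reaching Euclidean distance $K^j$ from its start. It contains at least $K$ successive $(j-1)$-runs. Suppose it contains only $K$. Then the distances from any of its points to its two ends sum to at most $(K+3)K^{j-1}$. The run therefore stays within $2\sqrt K\,K^{j-1}$ of the line through its ends. It enters every $B(u,R_j)$ belonging to its rounded endpoints, so none of those boxes is blocked. Thus a $j$-run contains at least $K+1$ successive $(j-1)$-runs whenever scale $j$ is obstructed at one of its vertices.

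By induction on $j$, if every vertex of a $j$-run has at least $g$ obstructed scales among $1,\dots,j$, the run has length at least $K^j(1+1/K)^g$.

Take $j$ largest with $K^j\le r$. Let $E(x,r)$ be the event that some vertex of $B(x,K^j)$ has fewer than $j/2$ obstructed scales among $1,\dots,j$. Its probability is at most $9K^{2j}2^jq^{j/2}$, which is at most $9K^{-40j}$ for large $K$. The lemma follows with $K^\beta=(1+1/K)^{1/2}$. ∎

**Proof of Theorem 3.** A spanning tree has diameter at least $2L$. Each of its vertices therefore starts at least one, and at most $C\ell^2$, of the pairs defining $\tau(\ell)$. Bounded values of $\ell$ or $L$ are absorbed in the constants.

(a) For any vertex $x$ of $T^*$, the edges of $T^*$ in $B(x,2\ell)\cap\Lambda$ weigh at most $36\ell$. Otherwise we could replace them by the boundary of this rectangle and at most five horizontal lines, one per row of groups, and lower the weight. (Compare [18, Lemma 3.2].)

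Put $J=36/c_0+25$ and $\gamma=1/(J+26)$. Call $x$ bad if $B(x,2\ell)$ contains a light subgraph with at least $\gamma\ell$ edges. By (2), this has probability at most $C\ell^2e^{-\gamma\ell}$.

Let $x$ be good, and root $T^*$ at $x$. The ball of tree radius $2\ell$ then has at most $36\ell/c_0$ edges. Each terminal vertex of the ball of radius $\ell$ either starts a descending path of $\ell$ further edges, or leads to a leaf of $T^*$ in $B(x,2\ell)$. These descending paths are disjoint, and there are at most 25 such leaves, one per group. So the smaller ball has at most $J$ terminal vertices, and hence at most $J$ branch points.

Let $y$ be at tree distance $\ell$ from $x$. Use the marks from the proof of Theorem 2. At most $J+25$ of them lie in the interior of the path from $x$ to $y$. Some subpath with at least $\gamma\ell$ edges thus has no interior mark, and it weighs at least $c_0\gamma\ell$.

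Delete that subpath, and join $x$ to $y$ by a lattice path with the fewest edges. The resulting graph is connected and meets every group. Minimality gives $c_0\gamma\ell\le\sqrt2\,|x-y|$.

Pairs starting at good vertices therefore have $\ell/|x-y|\le C$, and all other pairs have $\ell/|x-y|\le\ell$. Hence $\tau_{T^*}(\ell)\le C+C\ell^3Z$, whose mean is bounded by Lemma 3.

(b) Take $r=C\ell^{1/(1+\beta)}$, with $C$ so large that the length bound in Lemma 4 exceeds $\ell$. For large $\ell$ we have $r\le\ell$. Call $x$ bad if $E(x,r)$ occurs. Then $p\le C\ell^{-20}$, and Lemma 3 gives $\mathbb EZ\le C\ell^{-4}$.

So $Z\le\ell^{-3}$ with probability at least $1-C/\ell$. On that event, at least half the pairs in any local tree start at good vertices. These pairs have $|x-y|<r$. Thus $\tau_T(\ell)\ge\ell/(2r)$, which proves (b) with $\alpha=\beta/(1+\beta)$.

(c) Select every fourth group in each direction. The probability that $E(x,L)$ occurs for some $x$ in a given group is at most $CL^{-38}$. By Markov's inequality, with probability at least $1-C/L$, at least half of the selected groups contain no such $x$.

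A local tree contains a path from each of these groups to distance $L$, and these paths are disjoint. Hence $|T|\ge cm^2L^{1+\beta}$. By (2), no spanning tree is light, except with probability at most $L^2e^{-2L}$. The bound on the weight now follows from (14). ∎

The test proposed in [1] requires an estimate of the weight dispersion and simulated reference trees. At large scales, Theorem 3 tells the two extremes apart without either.

**Evaluation protocol:**

1. Choose a large path length $\ell\le L$ and measure $\tau(\ell)$.
2. Classify the tree as local if $\tau(\ell)>\log\ell$, and as the GMST otherwise.

By Theorem 3 and Markov's inequality, either error has probability at most $C/\log\ell$.

Theorem 1 also links the two statistics for intermediate structures. Cut any spanning tree at its leaves, its branch points and one vertex per group. Let $\sigma$ be the total length of the resulting arcs divided by the total Euclidean length of their chords. The chords form a network meeting every cell, so

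$$\rho(T)\ge\frac{1+\sqrt3}{12L}\Big(1-\frac4{m^2}\Big)\sigma .$$

Tortuous arcs thus force a high edge density, whatever process produced the tree.

## 5 Conclusions

For every bounded continuous weight law, including the uniform laws of [1], the GMST costs asymptotically $SL/6$ per group. Its edge density is of order $1/L$, and its mean tortuosity is bounded up to the group scale. No pruning of the GIST comes within a bounded factor of it in weight, density or tortuosity.

Several questions remain. The limit of $L\rho$ is identified only for positive shifts at which $S$ is differentiable. For the uniform law on $[0,1]$, we have the exact weight constant but only the order of the density. The exponent $\alpha$ from our proof is very small, so the results do not supply numerical standards at $L=8$. Path lengths much greater than $L$ are not covered. At such scales Read [19] has argued that Steiner trees belong to the universality class of the MST, which would make the restriction on $\ell$ necessary.
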